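\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sizes of induced subgraphs in graphs without large homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many different numbers of edges occur among the induced subgraphs of an $n$-vertex graph $G$? For a clique there are only $O(\sqrt{e(G)})$, but one expects many more if $G$ has no large clique or independent set. Weakening a conjecture of Alon, Krivelevich and Sudakov, Kwan and Sudakov proposed that there are $\Omega(e(G))$ as soon as $G$ has no clique or independent set on $n/4$ vertices.

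We prove this, with $1/4$ replaced by any constant less than $1/3$, which is best possible. We also determine the order of magnitude in the multiplication table problem for bipartite graphs, posed by Narayanan, Sahasrabudhe and Tomon.

The proofs combine a representation of edge counts as quadratic polynomials in signs with anticoncentration estimates, a sumset inequality in the cube and some elementary number theory.
\end{abstract}

\section{Introduction}

For a graph $G$, let $\Phi(G)=\{e(G[U]):U\subseteq V(G)\}$ be the set of \emph{sizes} of its induced subgraphs. Let $\hom(G)$ be the number of vertices in its largest \emph{homogeneous} set, meaning a clique or an independent set. Trivially $|\Phi(G)|\le e(G)+1$. A clique is very far from this bound, since all its sizes are triangular numbers. How much must we assume about $\hom(G)$ for the trivial bound to have the right order?

Most work on this question concerns \emph{Ramsey graphs}, which are $n$-vertex graphs with $\hom(G)=O(\log n)$. These have $\Theta(n^2)$ edges \cite{ES}, and Erd\H os and McKay \cite{Erd} conjectured that $\Phi(G)$ then contains every integer from $0$ to $\Omega(n^2)$. Narayanan, Sahasrabudhe and Tomon \cite{NST2} proved that Ramsey graphs have $n^{2-o(1)}$ sizes, and Kwan and Sudakov \cite{KS1} improved this to $\Omega(n^2)$. The conjecture itself was proved by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}.

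Alon, Krivelevich and Sudakov \cite{AKS} suggested that a far weaker assumption should suffice. The first conjecture below is theirs. The second is the weakening proposed by Kwan and Sudakov in the concluding section of \cite{KS1}.

\begin{conjecture}\label{conj:AKS}
If $G$ has $n$ vertices and $\hom(G)\le n/4$, then $\Phi(G)$ contains every integer from $0$ to $\Omega(e(G))$.
\end{conjecture}

\begin{conjecture}\label{conj:KS}
If $G$ has $n$ vertices and $\hom(G)\le n/4$, then $|\Phi(G)|=\Omega(e(G))$.
\end{conjecture}

It was shown in \cite{AKS} that if $\hom(G)\le n/14$, then $\Phi(G)$ contains every integer up to $e^{\Omega(\sqrt{\log n})}$. As far as we know, no bound on $\hom(G)$ weaker than $O(\log n)$ was known to imply the conclusion of Conjecture~\ref{conj:KS}. Our main result proves Conjecture~\ref{conj:KS} and finds the correct constant.

\begin{thm}\label{thm:main}
Fix $\beta>0$, and let $G$ be an $n$-vertex graph with $\hom(G)\le\beta n$.
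\begin{enumerate}
\item[(i)] If $\beta<1/3$, then $|\Phi(G)|=\Omega_\beta(e(G))$.
\item[(ii)] If $\beta<1/2$, then $|\Phi(G)|=\Omega_\beta(e(G)/\sqrt{\log n})$.
\end{enumerate}
\end{thm}

Both parts are sharp. An integer $y$ is a sum of two triangular numbers exactly when $4y+1$ is a sum of two squares. By Landau's theorem \cite{Lan}, there are $\Theta(x/\sqrt{\log x})$ such $y\le x$. So two disjoint cliques on $n/3$ vertices, together with $n/3$ isolated vertices, have only $O(n^2/\sqrt{\log n})$ sizes. Similarly, a clique on $n/2$ vertices together with $n/2$ isolated vertices has only $O(n)$ sizes.

We deduce Theorem~\ref{thm:main} from a structural statement. Call a graph \emph{degenerate} if, apart from isolated vertices, it is a disjoint union of two cliques, a complete bipartite graph, or a clique completely joined to an independent set. Any of the parts may be empty.

\begin{thm}\label{thm:structure}
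For every $\eps>0$ there is $c>0$ such that the following holds for every $n$-vertex graph $G$. Either $|\Phi(G)|\ge c\,e(G)$, or $G$ can be made degenerate by deleting at most $\eps n$ vertices.
\end{thm}

We prove these two theorems in Sections~\ref{sec:general} and~\ref{sec:many}.

The question is also interesting for bipartite graphs. Estimating $|\Phi(K_{n,n})|$ is the multiplication table problem of Erd\H os, and Ford \cite{Ford} found the order of magnitude. Narayanan, Sahasrabudhe and Tomon \cite{NST1} conjectured that $K_{n,n}$ has the fewest sizes among bipartite graphs with $n^2$ edges. They proved that a bipartite graph with $m$ edges has $\Omega(m/(\log m)^{12})$ sizes; see also \cite{LP} for bipartite Ramsey graphs. We prove their conjecture up to a constant factor.

\begin{thm}\label{thm:bip}
Every bipartite graph $G$ with $m$ edges either has $|\Phi(G)|=\Omega(m)$ or contains a complete bipartite subgraph with at least $m/4$ edges. Consequently
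\[
|\Phi(G)|=\Omega\left(\frac{m}{(\log m)^{\delta_0}(\log\log m)^{3/2}}\right),\qquad\text{where }\delta_0=1-\frac{1+\log\log2}{\log 2}\approx0.086.
\]
\end{thm}

By Ford's theorem this bound is attained by $K_{n,n}$. We prove Theorem~\ref{thm:bip} in Section~\ref{sec:bip}.

\subsection{Discussion of the proofs}

One step of our proof is related to an idea of Kwan, Sudakov and Tran \cite{KST}. To study the number of edges in a random set of prescribed size, they pair up the vertices and let an independent sign choose one vertex from each pair. The edge count becomes a quadratic polynomial in the signs, with alternating sums of adjacencies as coefficients. A greedy procedure then finds many disjoint pairs on which this polynomial really depends.

We use a similar representation, but each sign chooses between two \emph{teams} of boundedly many vertices, and we select the pairs of teams ourselves. We call such a pair a \emph{switch}. Teams are needed because $G$ may have no two vertices with similar degrees and different neighbourhoods. In contrast, $n^{1/10}$ different neighbourhoods already give $n^{10}$ different sums of neighbourhoods, and then the pigeonhole principle gives teams whose degree sums agree exactly. (Small sets of vertices also replace single vertices in \cite{KS1,KS2}.)

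A general polynomial anticoncentration inequality would only yield about $\sqrt n$ sizes, so we work on three scales. Greedily choosing switches that change as few adjacencies as possible determines a parameter $\Delta$.
\begin{itemize}
\item Adding one team to a random set fills a positive fraction of an interval of length at least $\sqrt\Delta$. This develops the method of distinct degrees in \cite{BS,NST2,KS1}.
\item Changing the signs one at a time moves this interval by $\Omega(n)$, in steps of size $O(\sqrt\Delta)$.
\item Enlarging the random set repeats this picture in $\Omega(e(G)/n)$ disjoint places.
\end{itemize}
The arguments for Ramsey graphs use the fact that such graphs contain large subgraphs with very diverse neighbourhoods. We have no such information, and $\Delta$ may be anywhere between $1$ and $n$.

If there are not enough different neighbourhoods, then most of $G$ is a blow-up of a small graph. The edge count is then a quadratic polynomial in the sizes of the parts. Such a polynomial takes a positive proportion of the values in its range when its rank is at least three, and smaller rank gives exactly the degenerate graphs.

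\subsection{Notation}

Asymptotic notation has its usual meaning, and implied constants are absolute unless a subscript says otherwise. We write $[n]=\{1,\dots,n\}$, $V=V(G)$ and $e(U)=e(G[U])$. For $s\in\ZZ^V$ and $A\subseteq V$, let
\[
s(A)=\sum_{u\in A}s(u),\qquad \|s\|_A=\sum_{u\in A}|s(u)|.
\]
For $Z\subseteq V$, define $v_Z\in\ZZ^V$ by $v_Z(u)=|N(u)\cap Z|$. Thus $e(U\cup Z)=e(U)+e(Z)+v_Z(U)$ when $U$ and $Z$ are disjoint.

Two vertices are \emph{twins} if no third vertex is adjacent to exactly one of them. This is an equivalence relation. Each class is homogeneous, and any two classes are either completely joined or not joined at all.

\section{Tools}

\subsection{Dense points}

Given $G$, call $x\in\RR$ \emph{$(c,\rho)$-dense} if $|\Phi(G)\cap[x-r,x+r]|\ge cr$ for some $r\ge\rho$. The next lemma lets us combine information from intervals of different lengths.

\begin{lem}\label{lem:vitali}
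Let $A\subseteq\RR$ have Lebesgue measure $\lambda$, and suppose that every point of $A$ is within $C\rho$ of a $(c,\rho)$-dense point. Then $|\Phi(G)|\ge c\lambda/(10(1+C))$.
\end{lem}

\begin{proof}
Every point of $A$ is the centre of an interval, of some radius $r$, that contains at least $cr/(1+C)$ sizes. These radii are bounded. By the Vitali covering lemma, there are disjoint intervals among these whose fivefold dilates cover $A$. Their radii sum to at least $\lambda/10$.
\end{proof}

We will find many dense points by following a walk with short steps and little noise.

\begin{lem}\label{lem:walk}
Let $\cD\subseteq\RR$ and $D\ge10\rho>0$. Let $x_0,\dots,x_J$ be random variables, each lying in $\cD$ with probability at least $0.999$. Suppose that $x_j-x_{j-1}=\mu_j+\nu_j$, where the $\mu_j$ are deterministic and
\begin{equation}\label{eq:walk}
|\mu_j|\le\rho,\qquad\Big|\sum_j\mu_j\Big|\ge D,\qquad\sum_j\E|\nu_j|\le D/1000.
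\end{equation}
Then with probability at least $0.9$, the points of $[x_0-D,x_0+D]$ within distance $2\rho$ of $\cD$ form a set of measure at least $D/2$.
\end{lem}

\begin{proof}
We may assume that $\sum_j\mu_j\ge D$. Let $A=\lfloor D/\rho\rfloor$. For $0\le a\le A$, let $j(a)$ be the first index with $\mu_1+\dots+\mu_{j(a)}\ge a\rho$. This partial sum is less than $(a+1)\rho$. Put $y_a=x_{j(a)}$ and $\sigma_a=\sum_{j(a)<j\le j(a+1)}|\nu_j|$, so that $|y_{a+1}-y_a|\le2\rho+\sigma_a$.

The random variable $\Xi=\sum_{a<A}(\sigma_a+2\rho\one_{y_a\notin\cD})$ has expectation at most $3D/1000$. Hence $\Xi\le D/10$ with probability at least $0.9$. In that case $y_A-y_0\ge A\rho-\Xi\ge0.8D$, so the segments between consecutive $y_a$ cover $[x_0,x_0+0.8D]$. The points of these segments at distance more than $2\rho$ from $\cD$ have total measure at most $\Xi$.
\end{proof}

\subsection{Anticoncentration and signs}

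Part (i) below is a special case of the Kolmogorov--Rogozin inequality \cite{Rog}. Part (ii) follows from symmetry and the Paley--Zygmund inequality, since $\E A^4\le3\sigma^4$.

\begin{lem}\label{lem:anti}
Let $s\in\ZZ^V$.
\begin{enumerate}
\item[(i)] Let $U\subseteq V$ contain each vertex independently. Suppose that $t\ge1$ vertices with $s(u)\ne0$ are included with probability in $[\kappa,1-\kappa]$. Then $\Pr(s(U)=x)=O(1/\sqrt{\kappa t})$ for all $x$.
\item[(ii)] Let $A=\sum_u\pm s(u)$, with independent uniform signs, and let $\sigma^2=\E A^2$. Then $\Pr(|A+x|\ge\sigma/2)\ge1/11$ for all $x$.
\end{enumerate}
\end{lem}

The following observation allows us to ignore quadratic terms when we need an edge count to move far.

\begin{fact}\label{fact:osc}
Let $g$ be a multilinear polynomial of degree at most two on $\{-1,1\}^N$, with linear coefficients $\ell_1,\dots,\ell_N$. Then $|g(\gamma)-g(\one)|\ge\sum_i|\ell_i|$ for some $\gamma$, where $\one=(1,\dots,1)$.
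\end{fact}

Indeed, if $\gamma_i$ is the sign of $\ell_i$ then $g(\gamma)-g(-\gamma)=2\sum_i|\ell_i|$.

\subsection{Sumsets in the cube}

Sharp bounds for the sum of two subsets of $\{0,1\}^d$ are due to Woodall \cite{Woo} and to Hajela and Seymour \cite{HS}. We only need a crude bound for many summands, which follows from the usual induction on the dimension.

\begin{lem}\label{lem:sumset}
For every $L\ge1$ there is an integer $R$ such that, for all $d$ and all nonempty $A_1,\dots,A_R\subseteq\{0,1\}^d$,
\[
|A_1+\dots+A_R|\ge(|A_1|\cdots|A_R|)^{L/R}.
\]
\end{lem}

\begin{proof}
Let $R$ be large in terms of $L$, and put $\alpha=L/R\le1/2$. We use induction on $d$, the case $d=0$ being trivial. Split each $A_i$ according to the last coordinate, and let $p_i\le1/2$ be the proportion in the smaller part. For $I\subseteq[R]$, take the smaller part for $i\in I$ and the larger part otherwise. By induction, the sum of these parts has size at least $\omega(I)\prod_i|A_i|^\alpha$, where
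\[
\omega(I)=\prod_{i\in I}p_i^\alpha\prod_{i\notin I}(1-p_i)^\alpha\ge e^{-2Lp}\prod_{i\in I}p_i^\alpha
\]
and $p$ is the average of the $p_i$. Suppose that the smaller parts of $A_{i_1},\dots,A_{i_J}$ all have the same last coordinate. Then the sumsets for $I_j=\{i_1,\dots,i_j\}$, $0\le j\le J$, are disjoint. So it suffices to find such indices with $\sum_j\omega(I_j)\ge1$.

If $p\le1/(16L^2)$, take a single index with $p_i\ge p$. This works because $e^{2Lp}\le1+4Lp\le1+\sqrt p$.

Otherwise, at least $R/(16L^2)$ indices have $p_i\ge1/(32L^2)$. Since $R$ is large, we can take $J=\lceil2e^L\rceil$ of them whose smaller parts have the same last coordinate. Then $\omega(I_j)\ge e^{-L}(32L^2)^{-\alpha J}\ge e^{-L}/2$ for each $j$.
\end{proof}

\section{Sizes in general graphs}\label{sec:general}

In this section we reduce Theorem~\ref{thm:structure} to two lemmas, and prove the first of them. Given sets of twins $C_1,\dots,C_r$, each with at least two vertices, define their \emph{pattern} to be the following symmetric zero-one matrix $M$. We have $M_{ii}=1$ when $C_i$ is a clique, and $M_{ij}=1$ when $C_i$ and $C_j$ are joined.

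\begin{lem}\label{lem:few}
Let $G$ have $n$ vertices, where $n$ is large, and let $r\in\{3,4\}$. Let $B,C_1,\dots,C_r$ be disjoint vertex sets such that each $C_i$ is a set of at least $n^{3/5}$ twins in $G[B\cup C_1\cup\dots\cup C_r]$. If the pattern of the $C_i$ is nonsingular, then $|\Phi(G)|=\Omega(e(B))$.
\end{lem}

\begin{lem}\label{lem:many}
For every $\delta>0$ there is $C_0$ such that the following holds for large $n$. Let $G$ have $n$ vertices and $m\ge C_0n$ edges, and let $K=\lfloor n^{1/10}\rfloor$. Consider $b\ge\delta n/K$ disjoint sets of $K$ vertices, called \emph{blocks}, and let $Y$ be the set of vertices in no block. Suppose that $e(Y)\ge\delta m$, and that the vertices of each block have pairwise different neighbourhoods in $Y$. Then $|\Phi(G)|=\Omega_\delta(m)$.
\end{lem}

We first show how these lemmas imply the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
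We may assume that $\eps\le1$ and that $n$ is large. Let $m=e(G)$ and $\delta=\eps^2/25$. If a maximal matching has at most $\eps n/2$ edges, then deleting its vertices leaves an empty graph. Otherwise, adding its edges one at a time shows that $|\Phi(G)|\ge\eps n/2$. So we may assume that $m\ge C_0n$. By averaging, there is a set $B$ of $\lfloor\eps n/4\rfloor$ vertices with $e(B)\ge\delta m$.

We try to build $b=\lfloor\eps n/(8K)\rfloor$ blocks outside $B$, one at a time. Each block comes with a set of at most $K$ \emph{witnesses}, such that the vertices of the block have different neighbourhoods in the union of $B$ and the witnesses. Let $P$ be the current block, with $|P|<K$, and let $W$ be its set of witnesses. Let $F$ be the set of vertices outside $B$ not yet used in a block or as a witness.

If $F$ meets at most $K$ twin classes of $G[B\cup F]$, we stop. Otherwise we extend $P$ as follows. If some vertex of $F$ has a neighbourhood in $B\cup W$ that does not occur in $P$, add it to $P$. If not, there are two non-twins $u,u'\in F$ with the same neighbourhood in $B\cup W$. Some third vertex of $F$ distinguishes them, and we add it to $W$. Now one of $u,u'$ can be added to $P$.

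If we complete $b$ blocks, then Lemma~\ref{lem:many} applies. So suppose that we stop, in which case $|V\setminus F|\le\eps n/2$. Partition $F$ into its at most $K$ twin classes, and delete those with fewer than $n^{3/5}$ vertices. In total we have deleted at most $\eps n$ vertices of $G$. Let $M$ be the pattern of the remaining classes.

A nonzero symmetric matrix has a nonsingular principal submatrix of order one or two. Applying this to Schur complements, we can enlarge a nonsingular principal submatrix of $M$ by one or two indices at a time until its order equals the rank of $M$. If the rank is at least three, we pass through order three or four, and Lemma~\ref{lem:few} applies.

If the rank is zero or one, the remaining graph is a clique together with isolated vertices. If the rank is two, then up to reordering $M$ has a principal submatrix $M_0$ equal to one of
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&0\end{pmatrix}.
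\]
Moreover $M_{ij}=u_i^TM_0^{-1}u_j$, where $u_i\in\{0,1\}^2$ is the restriction of row $i$ to the columns of $M_0$. If $u_i$ were neither zero nor a row of $M_0$, then $M_{ii}$ would be $2$, $2$ or $-1$ respectively, which is impossible. So the remaining graph is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A degenerate graph is a union of three homogeneous sets. So (i) follows from Theorem~\ref{thm:structure} with $(1-\eps)/3>\beta$.

For (ii), choose $\eps$ with $(1-2\eps)/2>\beta$. We may assume that $G$ has a degenerate induced subgraph on at least $(1-\eps)n$ vertices. This subgraph must contain two cliques of at least $\eps n$ vertices with no edges between them, as otherwise two homogeneous sets would cover $(1-2\eps)n$ vertices. So $\Phi(G)$ contains every sum of two triangular numbers up to $\binom{\lceil\eps n\rceil}2$. By Landau's theorem there are $\Omega_\eps(n^2/\sqrt{\log n})$ of these.
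\end{proof}

\subsection{Graphs with large twin classes}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
In this proof $\|\cdot\|$ is the maximum norm. Let $M$ be the pattern, let $\mu$ be its diagonal, and put $L=\lfloor n^{3/5}\rfloor$. Fix $W\subseteq B$. Let $a_i$ be the number of neighbours in $W$ of a vertex of $C_i$, and put $H=L+\|a\|$. For $x\in[L]^r$, adding $x_i$ vertices of each $C_i$ to $W$ gives a set spanning
\[
f(x)=e(W)+a\cdot x+\tfrac12(x^TMx-\mu\cdot x)
\]
edges. All these sizes are within $O(LH)$ of $e(W)$.

We claim that $f(x)=f(x')$ has $O(L^{2r-1}/H)$ solutions. Put $h=x-x'$ and $y=M(x+x')+2a-\mu$, so that $f(x)-f(x')=h\cdot y/2$. As $M$ is nonsingular, $(h,y)$ determines $(x,x')$. So it suffices to count integer vectors with $\|h\|\le L$, $\|y-2a\|\le9L$ and $h\cdot y=0$. There are $O(L^r)$ solutions with $h=0$.

Now let $h$ be primitive, with $|h_1|=\|h\|\le L$ say. Then $y_2,\dots,y_r$ determine $y_1$. They also satisfy a congruence modulo $h_1$, which holds for a $1/|h_1|$ fraction of all residue vectors. So there are $O(L^{r-1}/\|h\|)$ choices for $y$. Summing over its multiples, $h$ accounts for $O(L^r/\|h\|^2)$ solutions, and it accounts for none unless $|h\cdot a|\le18L\|h\|$.

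The number of $h$ with $\|h\|\le t$ that satisfy this last inequality is $O(t^{r-1}(1+tL/H))$. This is trivial if $\|a\|\le L$, and otherwise we fix all coordinates of $h$ except one where $a$ is largest. Summing over powers of two $t\le2L$, the number of solutions is
\[
O\Big(L^r+L^r\sum_tt^{r-3}(1+tL/H)\Big)=O\big(L^{2r-3}\log L+L^{2r-1}/H\big).
\]
Since $H=O(L^{5/3})$, the claim follows.

By the Cauchy--Schwarz inequality, $f$ takes $\Omega(LH)$ different values. As $LH\ge n$, the point $e(W)$ is $(\Omega(1),n)$-dense. Adding the vertices of $B$ one at a time shows that every point of $[0,e(B)]$ is within $n$ of some $e(W)$. We conclude by Lemma~\ref{lem:vitali}.
\end{proof}

\section{Graphs with many different neighbourhoods}\label{sec:many}

In this section we prove Lemma~\ref{lem:many}. Let $R$ be given by Lemma~\ref{lem:sumset} with $L=110$; it is an absolute constant. A \emph{team} is a set of $R$ vertices in one block. Two teams $Z,Z'$ in the same block form a \emph{switch} if $v_Z(V)=v_{Z'}(V)$ and the restrictions of $v_Z$ and $v_{Z'}$ to $Y$ are different. The \emph{weight} of the switch is $\|v_Z-v_{Z'}\|_V$. Its \emph{vertex set} is $Z\cup Z'$, and the two teams may overlap. Note that the entries of $v_Z-v_{Z'}$ are at most $R$ in absolute value.

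Our first claim provides the switches that carry the signs, and a further family of teams for the shortest scale.

\begin{claim}\label{cl:setup}
There exist
\begin{itemize}
\item positive integers $\Delta,w,N$ with $w\le2\Delta\le2Rn$ and $\Omega_\delta(n)\le N\sqrt w\le n$,
\item vertex-disjoint switches $(Z_i^{1},Z_i^{-1})$ for $i\in[N]$, whose vertex sets have union $Q$, and
\item a subset $P$ of a block, disjoint from $Q$, and a family $\cZ$ of at least two teams in $P$,
\end{itemize}
such that the following hold, where $s_i=v_{Z_i^{1}}-v_{Z_i^{-1}}$ and $V'=V\setminus(Q\cup P)$.
\begin{enumerate}
\item[(a)] For each $i$ we have $\|s_i\|_V\le w$, $\|s_i\|_Q=O(\sqrt\Delta)$, $\|s_i\|_P=o(\sqrt w)$ and $\|s_i\|_{V'}=\Omega(w)$.
\item[(b)] Distinct $Z,Z'\in\cZ$ satisfy $\|v_Z-v_{Z'}\|_{V\setminus Q}\ge\Delta/2$.
\item[(c)] $|\cZ|\ge n^{1/30}\Lambda^2$, where $\Lambda=\max_{Z,Z'\in\cZ}\|v_Z-v_{Z'}\|_V$.
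\end{enumerate}
\end{claim}

Fix such objects. We now define a random set, which depends on a set $T\subseteq V'$ to be chosen later and on a small absolute constant $\kappa>0$. Independently for each vertex of $V\setminus Q$, declare it \emph{noisy} with probability $\kappa$, and give it a uniformly random label in $[0,1]$. Let $W_t$ consist of the noisy vertices with label at most $t$, together with the vertices of $T$ that are not noisy. Independently, let $\bZ$ be a uniformly random member of $\cZ$. For $\gamma\in\{-1,1\}^N$ put
\[
U(t,\gamma)=W_t\cup\bigcup_{i=1}^NZ_i^{\gamma_i},\qquad X(t,\gamma)=e(U(t,\gamma))+e(\bZ)+v_{\bZ}(U(t,\gamma)).
\]
Let $\tau=C_2n/m$, where $C_2$ is large in terms of $\delta$ and $\kappa$. Take $C_0=4C_2$, so that $\tau\le1/4$. Let $k_0=\lfloor1/(2\tau)\rfloor=\Omega_\delta(m/n)$, and put $t_k=1/4+k\tau$ for $0\le k\le k_0$. The next three claims correspond to the three scales.

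\begin{claim}\label{cl:short}
There is $c_2=c_2(\kappa)>0$ such that, for all $T$, all $t\in[1/4,3/4]$ and all $\gamma$, the point $X(t,\gamma)$ is $(c_2,\sqrt\Delta)$-dense with probability at least $0.999$.
\end{claim}

\begin{claim}\label{cl:middle}
There are $\rho=O(\sqrt\Delta)$, $D$ with $\Omega_\delta(n)\le D\le n$, and a choice of $T$, such that the following holds for $\Omega(k_0)$ values of $k<k_0$. There is a deterministic sequence $\gamma^0=\one,\gamma^1,\dots,\gamma^J$ for which the increments of $x_j=X(t_k,\gamma^j)$ have a decomposition $\mu_j+\nu_j$ as in \eqref{eq:walk}.
\end{claim}

\begin{claim}\label{cl:long}
For all $T$ and all $k<k_0$, we have $e(W_{t_{k+1}})-e(W_{t_k})>2n$ with probability at least $0.9$.
\end{claim}

We deduce the lemma before proving the claims.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Choose $T$ as in Claim~\ref{cl:middle}. Let $\cD$ be the set of $(c_2,\sqrt\Delta)$-dense points, and let $A$ be the set of points within distance $2\rho$ of $\cD$. Put $y_k=X(t_k,\one)$. The sets $W_t$ are nested, so the $y_k$ are nondecreasing, and $y_{k+1}-y_k\ge e(W_{t_{k+1}})-e(W_{t_k})$.

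Call $k$ \emph{successful} if $y_{k+1}-y_k>2n$ and $A\cap[y_k-D,y_k+D]$ has measure at least $D/2$. We have $D\ge10\rho$, since $\Delta\le Rn$. By Lemma~\ref{lem:walk} and Claims~\ref{cl:short} and~\ref{cl:long}, each $k$ given by Claim~\ref{cl:middle} is successful with probability at least $0.8$. So in some outcome there are $\Omega(k_0)$ successful values. Their intervals $[y_k-D,y_k+D]$ are disjoint, so $A$ has measure $\Omega(k_0D)=\Omega_\delta(m)$. Now apply Lemma~\ref{lem:vitali}.
\end{proof}

\subsection{Choosing the switches}

\begin{proof}[Proof of Claim~\ref{cl:setup}]
First observe that any $K/2$ vertices of a block contain $n^9$ teams, any two of which form a switch. Indeed, split the vertices into $R$ groups of size at least $K/(3R)$, and consider the teams with one vertex in each group. By Lemma~\ref{lem:sumset}, their vectors $v_Z$ have at least $(K/(3R))^{110}=\Omega(n^{11})$ different restrictions to $Y$. There are at most $Rn+1$ possible values of $v_Z(V)$.

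Let $M=\lfloor bK/(10R)\rfloor$. Choose $M$ switches greedily, each time taking one of least weight that is vertex-disjoint from those already chosen. At most $bK/5$ vertices are ever used, so at least half of the blocks always have $K/2$ unused vertices. In particular the procedure does not get stuck. Let $\Delta$ be the weight of the last switch. Every chosen switch has weight at most $\Delta$, and every switch on unused vertices has weight at least $\Delta$.

For each power of two $w\le2\Delta$, let $n_w$ be the number of chosen switches with weight in $(w/2,w]$. The sum of $w^{-1/2}+(w/\Delta)^{1/2}$ over these $w$ is less than $10$. So we can fix $w$ with
\begin{equation}\label{eq:nw}
n_w\ge\frac M{10}\left(\frac1{\sqrt w}+\sqrt{\frac w\Delta}\right).
\end{equation}
In particular $n_w=\Omega_\delta(\sqrt n)$. Call these $n_w$ switches \emph{candidates}, and write $s$ for the vector $v_Z-v_{Z'}$ of a candidate.

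By averaging, some block has a set $P$ of at least $K/2$ unused vertices on which the mean of $\|s\|_P$ over the candidates is at most $2w/b$. Discard the candidates with $\|s\|_P>20w/b$. These are at most a tenth of the total. Note that $20w/b=o(\sqrt w)$, since $b=\Omega_\delta(n^{9/10})$.

The set $P$ contains a family $\cZ_0$ of $n^9$ teams whose vectors are at pairwise $\ell_1$-distance at least $\Delta$. We choose $\cZ\subseteq\cZ_0$ in one of two ways.
\begin{itemize}
\item Suppose that some member of $\cZ_0$ has $\lceil n^{1/4}\rceil$ members within distance $n^{1/10}$. Let these form $\cZ$. Their vectors agree outside a set of $O(n^{7/20})$ vertices, and we discard the $o(n_w)$ candidates that meet this set.
\item Otherwise, greedily choose $\cZ$ to consist of $n^3$ members at pairwise distance more than $n^{1/10}$.
\end{itemize}
In both cases (c) holds, and at least $0.8n_w$ candidates remain.

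Select each remaining candidate independently with probability $p=M/(1000n_w\sqrt w)$. By \eqref{eq:nw} we have $pw\le\min\{w,\sqrt\Delta\}/100$. \emph{Keep} a selected candidate if the sum of $|s(u)|$ over the vertices of the other selected candidates is at most $\min\{w,\sqrt\Delta\}/10$. By Markov's inequality, the expected number kept is at least $0.72pn_w$.

In the second case above, consider distinct $Z,Z'\in\cZ$. The contribution of the selected vertices to $\|v_Z-v_{Z'}\|_V$ is a sum of independent terms, each at most $2R^2$, and $p\le1/100$. By the Chernoff bound and a union bound, with probability $1-\exp(-\Omega(n^{1/10}))$ this contribution is at most half of the total for every pair. In the first case the contribution is zero. Hence there is an outcome in which (b) holds and we keep at least $N=\lfloor M/(2000\sqrt w)\rfloor$ candidates. Take $N$ of them.

It remains to check the bounds on $Q$ and $V'$ in (a). The vertices of switch $i$ contribute at most $2R^2$ to $\|s_i\|_Q$, so $\|s_i\|_Q\le2R^2+\min\{w,\sqrt\Delta\}/10$. It follows that $\|s_i\|_{V'}\ge w/3-2R^2$. Also $\|s_i\|_{V'}\ge1$, because $Y\subseteq V'$. Together these give $\|s_i\|_{V'}=\Omega(w)$.
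\end{proof}

\subsection{The short scale: adding one team}

\begin{proof}[Proof of Claim~\ref{cl:short}]
Write $U=U(t,\gamma)$. The set $U\cap Q$ is deterministic. The other vertices lie in $U$ independently, with probabilities in $[\kappa/4,1-\kappa/4]$, and on $P$ these probabilities are at most $\kappa$. For $Z,Z'\in\cZ$ let
\[
\xi(Z)=e(Z)+v_Z(U),\qquad d(Z,Z')=\|v_Z-v_{Z'}\|_{V\setminus Q}.
\]
Then $X(t,\gamma)=e(U)+\xi(\bZ)$, and $e(U)+\xi(Z)\in\Phi(G)$ whenever $Z\cap U=\emptyset$.

We first partition most of $\cZ$ into clusters, in a way that does not depend on the outcome of $U$. Divide $\cZ$ into $O(\Lambda)$ classes according to the value of $\lfloor\E\xi(Z)\rfloor$. Suppose that some class has a set $\mathcal A$ of at least $2\Lambda$ teams not yet in a cluster. Choose $Z_0\in\mathcal A$ and a positive integer $r$ maximising
\[
|\{Z\in\mathcal A:d(Z,Z_0)\le r\}|/r,
\]
and make this ball a cluster $\cC$, of \emph{radius} $r$. Comparing with the radius $\Lambda$ gives $|\cC|\ge2r$, and so $r\ge\Delta/2$ by (b). By maximality,
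\begin{equation}\label{eq:ball}
|\{Z'\in\cC:d(Z,Z')\le r'\}|\le(r'/r)|\cC|\qquad\text{for all }Z\in\cC\text{ and integers }r'\ge1.
\end{equation}
When no more clusters can be formed, $O(\Lambda^2)$ teams remain. By (c), $\bZ$ lies in a cluster with probability $1-o(1)$. Condition on $\bZ$, and let $\cC$ be its cluster, of radius $r$. We bound the probabilities of three events.

First, for $Z\in\cC$ the difference $\xi(Z)-\xi(\bZ)$ has mean at most $1$ in absolute value, and variance at most $Rd(Z,\bZ)\le2Rr$. So, for a large absolute constant $C\ge2$, with probability at least $1-10^{-4}$ three quarters of the teams in $\cC$ have $|\xi(Z)-\xi(\bZ)|\le C\sqrt r$.

Second, each team meets $U$ with probability at most $R\kappa$. So with probability at least $1-4R\kappa$, three quarters of the teams in $\cC$ are disjoint from $U$.

Third, Lemma~\ref{lem:anti}(i) gives $\Pr(\xi(Z)=\xi(Z'))=O_\kappa(d(Z,Z')^{-1/2})$ for $Z\ne Z'$. We sum this over dyadic ranges of $d(Z,Z')$ using \eqref{eq:ball}. The expected number of pairs in $\cC^2$ with $\xi(Z)=\xi(Z')$ is then $|\cC|+O_\kappa(|\cC|^2/\sqrt r)=O_\kappa(|\cC|^2/\sqrt r)$. So the number of such pairs is $O_\kappa(|\cC|^2/\sqrt r)$ with probability at least $1-10^{-4}$.

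For $\kappa\le10^{-4}/R$, all of the above holds with probability at least $0.999$. Then half of the teams in $\cC$ give sizes within $C\sqrt r$ of $X(t,\gamma)$. By the Cauchy--Schwarz inequality, $\Omega_\kappa(\sqrt r)$ of these sizes are different. Finally, $C\sqrt r\ge\sqrt\Delta$.
\end{proof}

\subsection{The middle scale: changing the signs}

\begin{proof}[Proof of Claim~\ref{cl:middle}]
For fixed $T$, let $g_k(\gamma)=\E e(U(t_k,\gamma))$. This is a multilinear polynomial of degree at most two in $\gamma$, since every edge meets at most two switches. Put $A_i=s_i(T)-s_i(V')/2$. Then
\[
\E s_i(W_t)=(1-\kappa)A_i+\tfrac{1-\kappa}2s_i(V')+\kappa t\,s_i(V\setminus Q).
\]
The last two terms do not depend on $T$. Since $s_i(V)=0$, property (a) shows that they are $O(\sqrt\Delta)$.

Changing $\gamma_i$ from $1$ to $-1$ decreases $e(U(t,\gamma))$ by
\[
s_i(W_t)+e(Z_i^1)-e(Z_i^{-1})+\sum_{j\ne i}s_i(Z_j^{\gamma_j}).
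\]
The terms after the first do not depend on $T$, and their sum is $O(\sqrt\Delta)$ by (a). This has two consequences. The change decreases $g_k$ by $(1-\kappa)A_i+O(\sqrt\Delta)$. Also, the coefficient $\ell_{ik}$ of $\gamma_i$ in $g_k$ equals $(1-\kappa)A_i/2$ plus a quantity that does not depend on $T$.

Now choose $T\subseteq V'$ uniformly at random. Then $A_i=\frac12\sum_{u\in V'}\pm s_i(u)$, so $\Omega(w)\le\E A_i^2\le Rw/4$. By Lemma~\ref{lem:anti}(ii), there is an absolute constant $0<c_1\le1$, valid for all $\kappa\le1/2$, such that
\[
\Pr(|\ell_{ik}|\ge c_1\sqrt w)\ge c_1\qquad\text{for all $i$ and $k$.}
\]
So with probability at least $c_1/2$, the inequality $|\ell_{ik}|\ge c_1\sqrt w$ holds for at least a $c_1/2$ fraction of the pairs $(i,k)$ with $k<k_0$. Put $D=c_1^2N\sqrt w/8$. In this event, at least $c_1k_0/4$ values of $k$ satisfy
\begin{equation}\label{eq:drift}
\sum_i|\ell_{ik}|\ge2D.
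\end{equation}

Let $A_i^*=A_i$ if $|A_i|>C_1\sqrt\Delta$, and $A_i^*=0$ otherwise. Then $\E|A_i^*|\le\E A_i^2/(C_1\sqrt\Delta)\le R\sqrt w/C_1$. If $C_1$ is a large absolute constant, Markov's inequality gives $\sum_i|A_i^*|\le D/10^4$ with probability greater than $1-c_1/2$. Fix $T$ for which both events hold.

Consider any $k$ satisfying \eqref{eq:drift}. By Fact~\ref{fact:osc} there is $\gamma$ with $|g_k(\gamma)-g_k(\one)|\ge2D$. Let $\gamma^0,\dots,\gamma^J$ go from $\one$ to $\gamma$, changing one sign at a time and each sign at most once. If step $j$ changes the $i$th sign, then $x_j-x_{j-1}=\mu_j+\nu_j$, where
\begin{align*}
\mu_j&=g_k(\gamma^j)-g_k(\gamma^{j-1})+(1-\kappa)A_i^*,\\
\nu_j&=-\big(s_i(W_{t_k})-\E s_i(W_{t_k})\big)-s_i(\bZ)-(1-\kappa)A_i^*.
\end{align*}
We have $|\mu_j|=O(\sqrt\Delta)$ and $|\sum_j\mu_j|\ge2D-D/10^4\ge D$. The indicator that a vertex lies in $W_t$ has variance at most $\kappa$, so $s_i(W_{t_k})$ has variance at most $\kappa Rw$. Also $|s_i(\bZ)|\le\|s_i\|_P=o(\sqrt w)$. Therefore
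\[
\sum_j\E|\nu_j|\le N\sqrt{\kappa Rw}+o(N\sqrt w)+D/10^4\le D/1000,
\]
provided that $\kappa$ is small in terms of $c_1$ and $R$.
\end{proof}

\subsection{The long scale: enlarging the random set}

\begin{proof}[Proof of Claim~\ref{cl:long}]
Let $S$ count the ordered pairs $(u,u')$ of adjacent noisy vertices in $Y$ such that $u$ has label at most $1/4$ and $u'$ has label in $(t_k,t_{k+1}]$. These pairs give different edges, which lie in $W_{t_{k+1}}$ but not in $W_{t_k}$. We have
\[
\E S=2e(Y)\cdot\frac\kappa4\cdot\kappa\tau\ge\frac{\delta\kappa^2C_2n}2.
\]
There are at most $2m$ ordered pairs of adjacent vertices. Each is counted with probability at most $\tau$, and shares a vertex with at most $4n$ pairs. So the variance of $S$ is at most $8mn\tau=8C_2n^2$. For large $C_2$, the claim follows from Chebyshev's inequality.
\end{proof}

\section{Sizes in bipartite graphs}\label{sec:bip}

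In a bipartite graph there are no edges between vertices on the same side. Once a set $B$ on one side is fixed, the sizes are therefore subset sums of the degrees $d_B(x)=|N(x)\cap B|$. We again use disjoint pairs of vertices with different neighbourhoods, this time to rule out divisibility obstructions.

\begin{lem}\label{lem:gcd}
There is an absolute constant $g_0\ge200$ with the following property. Let $x,x'$ have different nonempty neighbourhoods in a set $Y$, and let $B\subseteq Y$ be uniformly random. Then $1\le\gcd(d_B(x),d_B(x'))\le g_0$ with probability at least $1/4$.
\end{lem}

\begin{proof}
Let $n_0,n_1,n_2$ be the sizes of $N(x)\cap N(x')$, $N(x)\setminus N(x')$ and $N(x')\setminus N(x)$. Let $\xi_0,\xi_1,\xi_2$ be the sizes of their intersections with $B$. We may assume that $n_1\ge n_2$, so $n_1\ge1$. If $n_0<n_1$, put $a=\xi_0+\xi_2$ and $s=n_0+n_2$. Otherwise put $a=\xi_1-\xi_2$ and $s=n_1+n_2$.

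In both cases $s\ge1$, $|a|\le s$, and $a$ is a shifted binomial variable with $s$ trials. In particular $\Pr(a=0)\le1/2$. The greatest common divisor $g$ in question divides both $a$ and $\xi_0+\xi_1$. Conditioned on the two variables that define $a$, the sum $\xi_0+\xi_1$ is a shifted binomial variable with at least $s/2$ trials.

By unimodality, a binomial variable with $\Omega(s)$ trials lies in a given residue class modulo $q$ with probability at most $1/q+O(s^{-1/2})$. A nonzero value of $a$ has $O(s^{1/4})$ divisors. Summing over the divisors $q>g_0$ of $a$, we get
\[
\Pr(a\ne0\text{ and }g>g_0)\le\sum_{g_0<q\le s}\frac1q\left(\frac1q+O(s^{-1/2})\right)+O(s^{-1/4}).
\]
The left side is zero if $s\le g_0$, and otherwise the right side is $O(g_0^{-1/4})$. So this probability is at most $1/4$ for large $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Delete the isolated vertices, and let the parts be $X$ and $Y$ with $|X|\ge|Y|$. All degrees are at most $|X|$. Adding the vertices of $X$ to $Y$ one at a time gives $|\Phi(G)|\ge|X|$. So we may assume that $m>64|X|$ and $|X|\ge200$.

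Suppose first that a set $C$ of more than half the vertices of $X$ have the same neighbourhood $N$. If $|N||X|\ge m/2$, then $C$ and $N$ span a complete bipartite graph with at least $m/4$ edges. Otherwise at least $m/2$ edges avoid $C\cup N$. Start with a single vertex of $N$, and add the vertices outside $C\cup N$ one at a time. The size grows to at least $m/2$, in steps of at most $|X|$. At each stage, adding vertices of $C$ increases the size by any chosen amount from $0$ to $|C|$. Hence $|\Phi(G)|\ge m/4$.

Now suppose that there is no such $C$. Then at least $|X|^2/2$ ordered pairs in $X$ have different neighbourhoods. Choose $B\subseteq Y$ uniformly at random, and call a pair \emph{good} if the event in Lemma~\ref{lem:gcd} holds. With probability at least $1/16$ there are at least $|X|^2/16$ good ordered pairs. By Chebyshev's inequality, $\sum_xd_B(x)<m/4$ with probability at most $4|X|/m<1/16$. So we can fix $B$ with $|X|^2/16$ good ordered pairs and $\sum_xd_B(x)\ge m/4$.

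A maximal matching of good pairs has at least $|X|/64$ members. Take its lighter half. This gives a union $X_0$ of at least $|X|/200$ disjoint good pairs, with $\sum_{x\notin X_0}d_B(x)\ge m/8$.

For $A\subseteq X$, let $\Sigma(A)\subseteq\Phi(G)$ be the set of subset sums of $(d_B(x))_{x\in A}$. We claim that $\Sigma(X_0)$ meets at least $a/g_0$ residue classes modulo $a$, for every $1\le a\le|X|$. To see this, add the good pairs one at a time. If some pair does not enlarge the set of residues, then this set is invariant under a subgroup of index at most $g_0$ in $\ZZ/a\ZZ$. Otherwise we obtain at least $|X|/200\ge a/g_0$ residues.

We finish with a standard argument about subset sums (see for example \cite{CFP}). Let $A\supseteq X_0$, and let $x\notin A$ have $a=d_B(x)\ge1$. Adding $a$ to the largest element of $\Sigma(A)$ in each residue class modulo $a$ gives a new sum. So $|\Sigma(A\cup\{x\})|\ge|\Sigma(A)|+a/g_0$. Adding all the vertices of $X\setminus X_0$ in turn gives $|\Phi(G)|\ge m/(8g_0)$.

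This proves the first statement. For the second, suppose that $G$ contains $K_{a,b}$ with $a\le b$ and $ab\ge m/4$. This subgraph is induced, and the case $a=1$ is trivial. For $a\ge2$, every positive integer up to $ab/2$ with a divisor in $(a/2,a]$ is a size. Ford \cite[Corollary~2]{Ford} proved that for $1\le y\le x/2$, the number of positive integers up to $x$ with a divisor in $(y,2y]$ is
\[
\Theta\left(\frac{x}{(\log z)^{\delta_0}(\log\log z)^{3/2}}\right),\qquad\text{where }z=\min\{y,x/y\}+3.
\]
Taking $x=ab/2$ and $y=a/2$ completes the proof.
\end{proof}

\section{Further directions}

\subsection{Intervals of sizes}

We have not proved Conjecture~\ref{conj:AKS}. Claim~\ref{cl:short} fills only a positive fraction of each interval, and it can fail with constant probability. So it says nothing about a size prescribed in advance. A proof of Conjecture~\ref{conj:AKS} along these lines would need a local limit theorem in place of this claim. It would also need a separate treatment of blow-ups, where the problem becomes one of representing integers by quadratic polynomials.

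\subsection{Complete bipartite graphs}

Theorem~\ref{thm:bip} does not give the exact inequality $|\Phi(G)|\ge|\Phi(K_{n,n})|$ conjectured in \cite{NST1}. It does show that, for large $n$, any counterexample has a quarter of its edges in one complete bipartite subgraph. A natural next case is the purely arithmetic one: is $|\Phi(K_{a,b})|\ge|\Phi(K_{n,n})|$ whenever $ab=n^2$?

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Induced subgraphs of prescribed size, \emph{J. Graph Theory} 43 (2003), 239--251.
\bibitem{BS} B. Bukh and B. Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.
\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.
\bibitem{Erd} P. Erd\H os, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.
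\bibitem{ES} P. Erd\H os and A. Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} 2 (1972), 295--299.
\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.
\bibitem{HS} D. Hajela and P. Seymour, Counting points in hypercubes and convolution measure algebras, \emph{Combinatorica} 5 (1985), 205--214.
\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H os--McKay conjecture, \emph{Forum Math. Pi} 11 (2023), e21.
\bibitem{KS2} M. Kwan and B. Sudakov, Proof of a conjecture on induced subgraphs of Ramsey graphs, \emph{Trans. Amer. Math. Soc.} 372 (2019), 5571--5594.
\bibitem{KS1} M. Kwan and B. Sudakov, Ramsey graphs induce subgraphs of quadratically many sizes, \emph{Int. Math. Res. Not.} (2020), 1621--1638.
\bibitem{KST} M. Kwan, B. Sudakov and T. Tran, Anticoncentration for subgraph statistics, \emph{J. Lond. Math. Soc.} 99 (2019), 757--777.
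\bibitem{Lan} E. Landau, \"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate, \emph{Arch. Math. Phys.} 13 (1908), 305--312.
\bibitem{LP} E. Long and L. Ploscaru, A bipartite version of the Erd\H os--McKay conjecture, \emph{Combin. Probab. Comput.} 32 (2023), 465--477.
\bibitem{NST1} B. Narayanan, J. Sahasrabudhe and I. Tomon, The multiplication table problem for bipartite graphs, \emph{Combinatorica} 37 (2017), 991--1010.
\bibitem{NST2} B. Narayanan, J. Sahasrabudhe and I. Tomon, Ramsey graphs induce subgraphs of many different sizes, \emph{Combinatorica} 39 (2019), 215--237.
\bibitem{Rog} B. A. Rogozin, An estimate for concentration functions, \emph{Theory Probab. Appl.} 6 (1961), 94--97.
\bibitem{Woo} D. R. Woodall, A theorem on cubes, \emph{Mathematika} 24 (1977), 60--62.
\end{thebibliography}

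\end{document}
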